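\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\An}{\mathrm{An}}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}

\title{Apparent and genuine remote synchronization: an exact topological criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments on a unidirectional ring of chaotic oscillators have indicated that its remote synchronization is only apparent, since sufficiently general measures decay monotonically with distance. Here, it is determined exactly which networks force such a conclusion, for arbitrary causal units with independent sources of randomness. First, all transfer entropy matrices attainable on a unidirectional ring are characterized. Averaged around the ring, transfer entropy and the mutual information between trajectories are convex functions of distance, which excludes any dip. Second, a necessary and sufficient condition is given for transfer entropy to decay across a relay. The unidirectional ring is the only strongly connected network of three or more nodes in which it always does. Third, a dichotomy is proved for any two non-adjacent nodes of any directed network. Either they can be perfectly synchronized while each other node is statistically independent of them, or their mutual information is bounded by the information held in certain individual ``gate'' nodes. An explicit graph criterion decides which alternative holds. Remoteness is necessarily apparent in unidirectional rings and in bidirectional chains, stars and trees, but can be genuine in bidirectional rings.
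\end{abstract}
\maketitle

\begin{quotation}
Two oscillators sometimes move together although the oscillators between them seem to take no part. Is the relay really independent of them, or has the observer used a measure that misses the dependence? This question has usually been addressed one system at a time, by trying more general measures. It is shown here that the wiring alone determines whether true independence is possible. In some networks, a single relay must carry a definite share of the synchronized activity, whatever the oscillators are. In all others, the activity can be modulated onto random carriers and demodulated at its destination, leaving no trace in the signal of any single relay.
\end{quotation}

\section{INTRODUCTION}\label{intro}
Remote synchronization is the entrainment of units that are not directly coupled, through intermediaries that appear less entrained or not entrained at all. It has been reported for relayed lasers\cite{fischer}, stars with a mismatched hub\cite{bergner} and symmetric networks\cite{nicosia}, and with intermediaries that appear incoherent even according to mutual information\cite{zhang}. Later analyses have explained it in particular models\cite{kumar,torres}.

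Minati \emph{et al.}\cite{minati2018} examined a unidirectional ring\cite{minati2015} in which the correlation between amplitude fluctuations dips and then recovers with distance. They attributed the dip to demodulation and interference. They also found that estimated transfer entropy decays monotonically, and concluded that the remoteness is only apparent. They suggested that symmetric networks of identical units are different in this respect, and left complex topologies for future work.

Part of this conclusion has a general explanation. Derpich, Silva and {\O}stergaard\cite{derpich} proved that directed information decreases along a single feedback loop of arbitrary causal units. Such monotonicity can fail in other networks, as Das and ten Wolde\cite{das} demonstrated for a three-node motif by exact Monte Carlo computation. To the best of our knowledge, three questions have remained open. Is monotonicity the only constraint in a ring? Which other networks enforce it? And in which networks can remoteness be genuine, so that no measure applied to a relay can explain it away?

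Here, all three are answered. Theorem~\ref{ring} gives the complete set of constraints in a ring, which is strictly stronger than monotonicity. Theorem~\ref{decay} is a converse to the loop inequality of Derpich \emph{et al.} Theorem~\ref{main}, the main result, decides between apparent and genuine remoteness in every directed network. All results are analytical.

Several ingredients come from earlier work. For open Markov chains, the counterpart of the inequalities in Theorem~\ref{ring} is known\cite{kawabata,capela}, but the trajectories in a closed ring do not form a Markov chain. The constructions use one-time pads and additive secret sharing, as in secure message transmission\cite{franklin,renault}. The closest result of this kind is by Langberg and Effros\cite{langberg}, who characterized the acyclic networks in which terminals without outgoing links can share a key hidden from every other node. Our gates are analogous to their unprotected cut vertices. The present problem differs in that cycles are allowed, each node emits a single signal, and a relay is observed through that signal only. Moreover, the \emph{entire} outputs of the two synchronized nodes must be hidden. The resulting criterion is different (Subsection~\ref{examples}).

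\section{SYSTEM STRUCTURE AND MEASURES}\label{system}
\subsection{System specification}
Let $G$ be a finite directed graph without self-loops. Each node $v$ has a random variable $W_v$, which collects its initial condition, parameter mismatches and noise. The $W_v$ are mutually independent. At times $t=1,\dots,N$, the node emits
\begin{equation}\label{model}
X_v(t)=f_{v,t}\big(W_v,(X_u^{<t})_{u\to v}\big),
\end{equation}
where $X^{<t}$ is the history of $X$ before time $t$. The whole trajectory is denoted by $X_v$, and $W_A=(W_v)_{v\in A}$.

A \emph{dynamics on $G$} is any choice of $N$, of the laws of the $W_v$ and of the measurable maps $f_{v,t}$. Variables take values in standard Borel spaces, so signals can be discrete, real or vector-valued. Hidden internal states are covered, since they are functions of the arguments in Eq.~(\ref{model}). In particular, the model includes the circuit of Minati \emph{et al.} under Euler discretization with any step, with or without noise.

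\subsection{Measures}
For two processes, the transfer entropy\cite{schreiber} with complete histories, or strictly causal directed information\cite{massey}, is
\begin{equation}
T_{X\to Y}=\sum_{t=1}^N I\big(X^{<t};Y(t)\mid Y^{<t}\big).
\end{equation}
We write $T_{a\to b}$ for $T_{X_a\to X_b}$, and $M_{ab}=I(X_a;X_b)$. All linear inequalities below pass to rates upon division by $N$. The chain rule gives the standard identity
\begin{equation}\label{split}
\begin{split}
I(X;Y)={}&T_{X\to Y}+T_{Y\to X}\\
&+\sum_t I\big(X(t);Y(t)\mid X^{<t},Y^{<t}\big),
\end{split}
\end{equation}
so that $T_{X\to Y}\le I(X;Y)$.

We also use the chain rule and data processing inequality for the relative entropy $D$, and the following standard fact\cite{pw}. Let $c$ be a function of $\eta$, and suppose that under a law $Q$ the variable $\xi$ depends on $\eta$ only through $c$. Then, for any law $P\ll Q$,
\begin{equation}\label{golden}
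\mathbb{E}_P\,D\big(P_{\xi|\eta}\,\|\,Q_{\xi|\eta}\big)\ \ge\ I_P(\xi;\eta\mid c).
\end{equation}
Indeed, the left side equals the right side plus $\mathbb{E}_P D(P_{\xi|c}\|Q_{\xi|c})$.

\subsection{Basic properties}
The next lemma is the familiar fact that a conversation cannot correlate independent parties given its transcript\cite{maurer}. Part (ii) is the conservation law of Derpich \emph{et al.}\cite{derpich}

\begin{lemma}\label{talk}
Let $U$ and $V$ be independent. Suppose that $X(t)$ is a function of $(U,Y^{<t})$ and that $Y(t)$ is a function of $(V,X^{<t})$. Then:

(i) $Y(t)$ is independent of $U$ given $(X^{<t},Y^{<t})$;

(ii) $T_{X\to Y}=I(U;Y)$;

(iii) $I(X;Y)=T_{X\to Y}+T_{Y\to X}$.
\end{lemma}

\begin{proof}
If $I(U;V|\Pi)=0$ and $\xi$ is a function of $(U,\Pi)$, then
\[
I(U;V|\Pi,\xi)\le I(U,\xi;V|\Pi)=0.
\]
The same holds if $\xi$ is a function of $(V,\Pi)$. Revealing $X(1),Y(1),X(2),\dots$ in turn shows that $U$ and $V$ are independent given $(X^{<t},Y^{<t})$. This gives (i), and it makes the last sum in Eq.~(\ref{split}) vanish, which gives (iii).

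Since $X^{<t}$ is a function of $(U,Y^{<t})$, the chain rule and (i) yield
\[
I(U;Y(t)|Y^{<t})=I(X^{<t};Y(t)|Y^{<t}).
\]
Summing over $t$ gives (ii).
\end{proof}

Our examples are \emph{schedules}, in which nodes draw, store, add and emit symbols at predetermined times, and emit a fixed blank otherwise. Unless stated otherwise, symbols are independent and uniform on $\mathbb{Z}_q$, $q\ge2$, and may be regarded as discrete phases. A node \emph{sends} a symbol along a simple path when it and the interior nodes emit the symbol in turn. The last node receives the symbol without emitting it. Several schedules can run in parallel, with vector-valued signals.

\section{DECAY ALONG A UNIDIRECTIONAL RING}
\subsection{Rationale}
Consider the ring with nodes $i\in\mathbb{Z}_n$, $n\ge3$, and links $i\to i+1$. Write $T(i,d)=T_{i\to i+d}$ for $1\le d\le n-1$. A simple way to generate transfer entropy is to create information at one node and relay it for a fixed number of steps. It will be shown that superpositions of this mechanism reproduce the transfer entropies of every dynamics.

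\subsection{Attainable profiles}
\begin{theorem}\label{ring}
For every dynamics on the ring, there are numbers $\mu(h,\ell)\in[0,\infty]$, with $h\in\mathbb{Z}_n$ and $1\le\ell\le n-1$, such that
\begin{equation}\label{arcs}
T(i,d)=\sum_{\substack{r,s\ge0\\ d+r+s\le n-1}}\mu(i-r,\,d+r+s).
\end{equation}
Moreover, $M_{ij}=T_{i\to j}+T_{j\to i}$. Conversely, for any finite $\mu\ge0$, some dynamics on the ring has the transfer entropies (\ref{arcs}).
\end{theorem}

\begin{proof}
Let $j=i+d$. The arc $i+1,\dots,j$ receives only $X_i$ from outside, and the complementary arc receives only $X_j$. Lemma~\ref{talk} therefore gives the formula for $M_{ij}$, as well as
\[
T(i,d)=I(W_{j+1},\dots,W_{i+n};X_j).
\]
Define
\[
\Delta(h,\ell)=I(W_h;X_{h+\ell}\mid W_{h+\ell+1},\dots,W_{h+n-1}).
\]
By the chain rule,
\begin{equation}\label{first}
T(i,d)=\sum_{r=0}^{n-1-d}\Delta(i-r,d+r).
\end{equation}

For $\ell\le n-2$, put $p=h+\ell$ and $\Omega=(W_{p+2},\dots,W_{h+n-1})$. The $W_v$ are independent, and $X_{p+1}$ is a function of $(X_p,W_{p+1})$. Hence
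\begin{align*}
\Delta(h,\ell)&=I(W_h;X_p,W_{p+1}\mid\Omega)\\
&=\Delta(h,\ell+1)+\mu(h,\ell),
\end{align*}
where
\[
\mu(h,\ell)=I(W_h;X_p,W_{p+1}\mid X_{p+1},\Omega)\ge0.
\]
Setting $\mu(h,n-1)=\Delta(h,n-1)$, we obtain $\Delta(h,\ell)=\sum_{\ell'\ge\ell}\mu(h,\ell')$. Substitution into Eq.~(\ref{first}) proves Eq.~(\ref{arcs}).

For the converse, take $N=n$. For each $(h,\ell)$, node $h$ draws an independent finite-valued symbol of entropy $\mu(h,\ell)$, and nodes $h,h+1,\dots,h+\ell$ emit it in turn. This symbol adds $\mu(h,\ell)$ to $T_{u\to v}$ if both nodes emit it and $u$ does so first. Otherwise it adds nothing. Contributions of independent symbols add up, and their sum is Eq.~(\ref{arcs}).
\end{proof}

Let $\bar T(d)$, $\bar M(d)$ and $\bar\mu(\ell)$ be the averages of $T(i,d)$, $M_{i,i+d}$ and $\mu(i,\ell)$ over $i$, and set $\bar T(n)=0$. If the units are identically distributed, including their mismatches, no averaging is needed.

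\begin{corollary}\label{convex}
A finite non-negative sequence with $\bar T(n)=0$ is the averaged profile of some dynamics if and only if it is convex on $\{1,\dots,n\}$. In that case $\bar T(d)/(n-d)$ is non-increasing, and $\bar M(d)$ is convex and is non-increasing for $d\le n/2$.
\end{corollary}

\begin{proof}
Averaging Eq.~(\ref{arcs}) gives
\begin{equation}\label{avg}
\bar T(d)=\sum_{\ell=d}^{n-1}(\ell-d+1)\,\bar\mu(\ell).
\end{equation}
Thus $\bar\mu(d)=\bar T(d)-2\bar T(d+1)+\bar T(d+2)$ for $d\le n-2$, and $\bar\mu(n-1)=\bar T(n-1)$. Together with the converse in Theorem~\ref{ring}, this proves the equivalence.

Each ratio $(\ell-d+1)/(n-d)$ is non-increasing in $d$, hence so is $\bar T(d)/(n-d)$. Finally, $\bar M(d)=\bar T(d)+\bar T(n-d)$ is convex and symmetric about $n/2$.
\end{proof}

\subsection{Interpretation}\label{interp}
The averaged transfer entropy falls strictly until it reaches zero, and each drop is at most as large as the preceding one. Plateaus and shoulders are therefore excluded, although monotonicity alone would allow them. The symmetric measure $\bar M$ cannot dip and recover on the way to the opposite node either, even though information reaches each pair along both arcs.

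These statements concern whole transmitted signals, and they can fail for envelopes. Let $s(t)=\pm1$ be independent fair signs, let $0<\epsilon<1$, and consider a chain of complex amplitudes
\begin{align*}
x_0(t)&=1+\epsilon s(t),\\
x_d(t)&=1+e^{\mathrm{i}\phi}\,[x_{d-1}(t-1)-1].
\end{align*}
Each node dephases the modulation relative to the carrier, so that
\[
|x_d(t)|^2=1+\epsilon^2+2\epsilon\,s(t-d)\cos(d\phi).
\]
The transfer entropy from $x_0$ to $x_d$ is one bit per step at every distance. For $\phi=\pi/10$, the transfer entropy between the envelopes is also one bit per step for $1\le d\le10$, except at $d=5$, where it vanishes. Interference can thus produce a complete dip even in a model-free measure, if that measure is applied to amplitudes alone.

\section{DECAY IN ARBITRARY NETWORKS}
\subsection{Rationale}
If monotonic decay is to serve as a test of remoteness in complex networks, one must know where it is guaranteed. For $u\ne v$, let $A(u|v)$ be the set of nodes that have a path to $u$ avoiding $v$, including $u$ itself.

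\subsection{Criterion}
\begin{theorem}\label{decay}
Let $k$ be an interior node of a simple path $\pi$ from $a$ to $b$. Then $T_{a\to b}\le T_{a\to k}$ for every dynamics on $G$ if and only if $A(a|b)$, $A(k|a)$ and $A(b|k)$ are pairwise disjoint. If they are not, then for every $q$ some dynamics has $T_{a\to k}=0$ and $T_{a\to b}=\log q$.
\end{theorem}

\begin{proof}
The only signal entering $A(u|v)$ from outside is $X_v$. If the three sets are disjoint, they act as three units with independent randomness on the ring $a\to k\to b\to a$. The inequality then follows from Theorem~\ref{ring}.

If they are not disjoint, there are three cases.

\emph{Case 1: some path from $a$ to $b$ avoids $k$.} Node $a$ sends a symbol along it, and $b$ emits the symbol. Node $k$ stays silent.

\emph{Case 2: there is a node $c\in A(a|b)\cap A(b|a)$.} Node $c$ sends a symbol to $a$ avoiding $b$, and to $b$ avoiding $a$. Once it has reached both, $a$ emits it, and then $b$ does. Node $k$ can emit the symbol only before $a$, so $T_{a\to k}=0$.

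\emph{Case 3: neither of the above holds.} Since Case 1 fails, every path to $b$ that avoids $k$ also avoids $a$. Hence $A(b|k)\subseteq A(b|a)$. Continuing along $\pi$ shows that $A(k|a)\subseteq A(b|a)$. Since Case 2 fails, both sets are disjoint from $A(a|b)$. There is therefore a node $c\in A(k|a)\cap A(b|k)$.

Node $c$ sends a symbol $\rho$ to $k$ avoiding $a$, and to $b$ avoiding $k$ and hence $a$. Next, $a$ sends a symbol $S$ to $k$ along $\pi$, and $k$ sends $S+\rho$ to $b$ along $\pi$. Finally, $b$ emits $S$. Nodes $a$ and $k$ emit only the independent symbols $S$ and $S+\rho$, so $T_{a\to k}=0$. Before emitting $S$, node $b$ has emitted at most $\rho$.

In each case $T_{a\to k}=0$ and $T_{a\to b}=\log q$.
\end{proof}

\begin{corollary}\label{only}
Among strongly connected networks with at least three nodes, only the unidirectional ring has transfer entropy non-increasing along every simple path for every dynamics.
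\end{corollary}

\begin{proof}
The ring has this property by Theorem~\ref{ring}. Any other such network has a node $c$ with two out-neighbors $u$ and $v$. If $u\to v$ is a link, the path $c\to u\to v$ falls under Case 1. Otherwise a shortest path from $u$ to $v$ has an interior node, and it falls under Case 2.
\end{proof}

\section{APPARENT AND GENUINE REMOTENESS}
\subsection{Rationale}
A violation of monotonicity does not imply that the relays are uninvolved. In Case 2, for example, a relay may simply carry the signal earlier than $a$ does. A stricter notion is needed.

Fix nodes $a$ and $b$ with no link between them in either direction. Put $Z=(X_a,X_b)$ and
\begin{equation}
J_v=I(X_v;Z).
\end{equation}
We call remote synchronization \emph{genuine} if $M_{ab}>0$ while $J_v=0$ for every other node $v$. In that case, the trajectory of any single relay is independent of the pair, so no choice of lag, embedding or non-linear transformation reveals a dependence.

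\subsection{Gates}
Let $G'$ be the graph obtained by deleting $a$ and $b$. For any node $v$ of $G$, let $\An(v)$ be the set of nodes of $G'$ that reach $v$ by a path lying in $G'$, except possibly for its endpoint $v$. In particular, $v\in\An(v)$ when $v\in G'$. Let $\An_k(v)$ be the set of nodes that do so while avoiding $k$.

A node $g\in\An(b)$ is a \emph{gate of $b$} if
\begin{equation}
\An(g)\cap\An_g(b)=\emptyset.
\end{equation}
In words, nothing upstream of $g$ can reach $b$ except through $g$. We call $\An(g)$ the \emph{region} of the gate. Let $\Gamma_b$ be the set of gates of $b$ whose regions are maximal under inclusion. Let the \emph{free set} $F_b$ consist of the nodes of $\An(b)$ lying in no region of a gate of $b$. Define $\Gamma_a$ and $F_a$ in the same way, and let $C=\An(a)\cap\An(b)$. All these sets are found by reachability searches.

\begin{theorem}\label{main}
Consider the following conditions.

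(R1) There is a link from $a$ into $F_b$.

(R2) There is a link from $b$ into $F_a$.

(R3) The set $C$ is non-empty, and is not contained in the region of any one gate of $a$ or of $b$.

If at least one holds, then perfect genuine remote synchronization is possible. Namely, there is a dynamics in which, after a fixed transient, one of $a,b$ emits independent uniform symbols and the other emits the same sequence with a fixed delay, while $J_v=0$ for all other $v$. Under (R3), the delay can be zero.

If none holds, then every dynamics on $G$ satisfies
\begin{equation}\label{bound}
M_{ab}\le\sum_{g\in\Gamma_a}J_g+\sum_{g\in\Gamma_b}J_g .
\end{equation}
\end{theorem}

\subsection{Modulation and demodulation}
We first prove the positive part. It suffices to give a schedule in which $a$ and $b$ each emit only a uniform symbol $S$, and in which the emissions of each other node are independent of $S$. Starting an independent copy of the schedule at every time step then gives the required dynamics. Below, all paths lie in $G'$, except for a final step into $a$ or $b$.

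\emph{Condition (R1).} Let $a\to u$ with $u\in F_b$. Node $a$ emits $S$. Node $u$ splits it into shares $S_k$, one for each $k\in G'$, chosen uniformly subject to $\sum_kS_k=S$. Any collection of shares that omits at least one is independent of $S$. Each share is delivered to $b$ by its own sub-schedule.

If $u\in\An_k(b)$, then $u$ sends $S_k$ to $b$ avoiding $k$.

Otherwise $k$ lies on every path from $u$ to $b$, possibly with $k=u$. Thus $u\in\An(k)$ and $k\in\An(b)$. Since $u$ is free, $k$ is not a gate of $b$, so there is a node $c\in\An(k)\cap\An_k(b)$. Node $c$ sends a fresh symbol $\rho_k$ to $k$, and also to $b$ avoiding $k$. Node $u$ sends $S_k$ to $k$, unless $u=k$. Node $k$ sends $S_k+\rho_k$ to $b$, which subtracts $\rho_k$.

Finally, $b$ adds the shares and emits $S$. In its own sub-schedule, node $k$ emits at most $S_k+\rho_k$, which is independent of all shares and all other pads. Its remaining emissions depend only on the other shares and their pads. Hence $X_k$ is independent of $S$.

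Condition (R2) is symmetric.

\emph{Condition (R3).} For each $k\in G'$, we construct a sub-schedule in which $a$ and $b$ stay silent and both learn a symbol $S_k$, which is independent of what $k$ emits.

If there is a node in $\An_k(a)\cap\An_k(b)$, it draws $S_k$ and sends it to $a$ and to $b$ avoiding $k$.

Suppose there is no such node. Then each node of $C$ has $k$ on all its paths to $a$, or on all its paths to $b$. Consequently $C\subseteq\An(k)$ and $k\in\An(a)\cup\An(b)$.

We claim that $\An(k)$ meets $\An_k(a)$. If $k\in\An(a)$, this holds because (R3) prevents $k$ from being a gate of $a$. If $k\notin\An(a)$, it holds because $\An_k(a)=\An(a)\supseteq C\neq\emptyset$. Likewise, $\An(k)$ meets $\An_k(b)$.

By symmetry, assume $k\in\An(b)$. A node of $\An(k)\cap\An_k(a)$ draws $S_k$ and sends it to $k$, and to $a$ avoiding $k$. A node of $\An(k)\cap\An_k(b)$ draws $\rho_k$ and sends it to $k$, and to $b$ avoiding $k$. Node $k$ sends $S_k+\rho_k$ to $b$, which subtracts $\rho_k$.

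Run these sub-schedules independently, and let $a$ and $b$ then emit $S=\sum_kS_k$ simultaneously. For each $k$, the uniform symbol $S_k$ is independent of $(X_k,(S_j)_{j\ne k})$. Hence $S$ is independent of $X_k$.\hfill$\square$

\subsection{Bound in the remaining networks}
The idea is to replace gate signals by independent copies, and to show that the cost in relative entropy is at most the sum of the corresponding $J_g$. Let $\TC$ denote total correlation, that is, the relative entropy between a joint law and the product of its marginals.

\begin{lemma}\label{cut}
Let $U_0,\dots,U_m$ be independent, and let $E$ be any random variable, possibly dependent on them. Suppose that $Y_i(t)$ is a function of $(U_i,Z^{<t})$ for $1\le i\le m$, and that $Z(t)$ is a function of $(U_0,E,Y_1^{<t},\dots,Y_m^{<t})$. Then
\begin{equation}
\begin{split}
&\TC(U_0,E,Y_1,\dots,Y_m)\\
&\qquad\le I(U_0,\dots,U_m;E)+\sum_{i=1}^m I(Y_i;Z).
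\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $P$ be the law of the list
\[
U_0,\ E,\ Y_1(1),\dots,Y_m(1),\ Y_1(2),\dots,Y_m(N).
\]
Let $Q$ be its law when $E$ is replaced by an independent copy and the processes are recomputed with the same functions. By data processing,
\[
D(P\|Q)\le I(U_0,\dots,U_m;E).
\]

Let $\eta_{it}$ denote the entries preceding $Y_i(t)$. They determine $c_{it}=(Y_i^{<t},Z^{<t})$. Under $Q$, apply Lemma~\ref{talk}(i) with $X=Z$, $Y=Y_i$, $V=U_i$ and $U=(E,(U_j)_{j\ne i})$. Since $\eta_{it}$ is a function of $U$ and $c_{it}$, the variable $Y_i(t)$ depends on $\eta_{it}$ only through $c_{it}$. The chain rule and Eq.~(\ref{golden}) give
\[
D(P\|Q)\ge I(U_0;E)+\sum_{i,t}I\big(Y_i(t);\eta_{it}\mid c_{it}\big),
\]
where information is computed under $P$. On the other hand,
\begin{align*}
\TC&=I(U_0;E)+\sum_{i,t}I\big(Y_i(t);\eta_{it}\mid Y_i^{<t}\big)\\
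&=I(U_0;E)+\sum_{i,t}I\big(Y_i(t);\eta_{it}\mid c_{it}\big)+\sum_iT_{Z\to Y_i}.
\end{align*}
The claim follows from $T_{Z\to Y_i}\le I(Y_i;Z)$.
\end{proof}

We now assume that (R1)--(R3) all fail, and prove Eq.~(\ref{bound}) in four steps.

\emph{Step 1: structure of the regions.} Suppose that the regions of distinct gates $g,g'$ of $b$ share a node. A simple path from that node to $b$ contains both gates, say $g$ first. Then $\An(g)\subseteq\An(g')$. The inclusion is strict, because $g'\in\An_g(b)$ and so $g'\notin\An(g)$. It follows that $F_b$ and the regions of the gates in $\Gamma_b$ partition $\An(b)$.

A region receives links only from itself, from $a$ and from $b$. Therefore, for each gate $g$,
\begin{equation}\label{reg}
X_g(t)\text{ is a function of }(W_{\An(g)},Z^{<t}).
\end{equation}

A node of $F_b$ is not upstream of any gate $g$ of $b$, so it reaches $b$ avoiding $g$. Hence a link from the region of $g$ into $F_b\cup\{b\}$ must start at $g$. No link enters $F_b\cup\{b\}$ from $a$, since (R1) fails and $a,b$ are not adjacent. Therefore
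\begin{equation}\label{free}
X_b(t)\text{ is a function of }\big(W_{F_b\cup\{b\}},(X_g^{<t})_{g\in\Gamma_b}\big).
\end{equation}
The same statements hold with $a$ and $b$ exchanged.

\emph{Step 2: the common ancestors.} Since (R3) fails, we may assume by symmetry that $C\subseteq\An(k)$ for some $k\in\Gamma_b$, or that $C$ is empty. In the latter case, read $\An(k)$ as empty, $X_k$ as constant and $J_k$ as zero. Put
\[
L=\{a\}\cup\An(a)\cup\An(k),\qquad U=W_L .
\]
The only signal entering $L$ from outside is $X_b$. Thus $X_a(t)$ and $X_k(t)$ are functions of $(U,X_b^{<t})$. Because $C\subseteq\An(k)$, the set $L$ is disjoint from $F_b\cup\{b\}$ and from the regions of the gates in $\Gamma_b\setminus\{k\}$.

\emph{Step 3: cutting the gates of $a$.} Apply Lemma~\ref{cut} with $E=X_b$ and $U_0=W_{F_a\cup\{a\}}$. Take as $Y_i$ the signals of the gates in $\Gamma_a$, and as $U_i$ the randomness of their regions. The hypotheses hold by Step 1. The trajectory $X_a$ is a function of $(U_0,Y_1,\dots,Y_m)$, so $M_{ab}$ is at most the total correlation in the lemma. All the $U_i$ are parts of $U$. Hence
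\begin{equation}\label{sidea}
M_{ab}\le I(U;X_b)+\sum_{g\in\Gamma_a}J_g .
\end{equation}

\emph{Step 4: cutting the gates of $b$.} Let $V_0=W_{F_b\cup\{b\}}$. Now let $Y=(Y_1,\dots,Y_m)$ list the signals of the gates in $\Gamma_b\setminus\{k\}$, with $U_i$ the randomness of their regions. By Eq.~(\ref{free}) and Step 2, $Z(t)$ is a function of $(U,V_0,Y^{<t})$. Lemma~\ref{cut}, with $U_0=(U,V_0)$ and $E$ constant, gives
\[
\TC(U_0,Y_1,\dots,Y_m)\le\sum_{g\in\Gamma_b\setminus\{k\}}J_g .
\]

Let $P$ be the law of $(U,X_b)$. Let $Q$ be its law when the $Y_i$ are replaced by copies independent of each other and of $U_0$, and the other signals are recomputed. By data processing, $D(P\|Q)$ is at most the total correlation above. We may assume it is finite, since otherwise Eq.~(\ref{bound}) is trivial.

Under $Q$, the variables $U$ and $V=(V_0,Y)$ are independent. Moreover, $X_k(t)$ is a function of $(U,X_b^{<t})$, and $X_b(t)$ is a function of $(V,X_k^{<t})$. By Lemma~\ref{talk}(i), $X_b(t)$ depends on $(U,X_b^{<t})$ only through $(X_b^{<t},X_k^{<t})$. The chain rule and Eq.~(\ref{golden}) yield
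\[
D(P\|Q)\ge\sum_tI\big(X_b(t);U\mid X_b^{<t},X_k^{<t}\big).
\]
By the chain rule again, $I(U;X_b)$ equals this sum plus $T_{k\to b}$. Since $T_{k\to b}\le I(X_k;X_b)\le J_k$, we obtain
\[
I(U;X_b)\le\sum_{g\in\Gamma_b}J_g .
\]
Together with Eq.~(\ref{sidea}), this proves Eq.~(\ref{bound}) and completes the proof of Theorem~\ref{main}.\hfill$\square$

\subsection{Representative networks}\label{examples}
\emph{Unidirectional ring.} Here $C$, $F_a$ and $F_b$ are empty. Genuine remoteness is impossible, and $M_{ab}\le J_{a-1}+J_{b-1}$.

\emph{Ring or chain with a carrier bypass.} Take the links $a\to k\to b$, and add a node $c$ with links $c\to k$ and $c\to b$. Then $k\in F_b$, so (R1) holds. Let $\theta_a$ be any phase signal, and let $\theta_c$ be an independent sequence of independent uniform phases. Modulo $2\pi$, set
\begin{align*}
\theta_k(t)&=\theta_a(t-1)+\theta_c(t-1),\\
\theta_b(t)&=\theta_k(t-1)-\theta_c(t-2).
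\end{align*}
Then $\theta_b(t)=\theta_a(t-2)$, while $\theta_k$ and $\theta_c$ are each independent of the pair. The relay acts as a mixer, and $b$ as a coherent demodulator.

\emph{Two parallel relays.} For $a\to u\to b$ and $a\to u'\to b$, both relays are gates, and $M_{ab}\le J_u+J_{u'}$. Genuine remoteness is impossible, although two disjoint paths suffice for secure message transmission\cite{langberg}. The reason is that the two shares of a message would both appear in $X_a$.

\emph{Bidirectional chain of three nodes.} For $a\rightleftarrows k\rightleftarrows b$, Eq.~(\ref{bound}) reads $M_{ab}\le2J_k$, and this is sharp. Let $a$ and $b$ emit symbols $S$ and $S'$, let $k$ emit $S+S'$, and let each end node then emit the other's symbol. This gives $M_{ab}=2\log q$ and $J_k=\log q$.

For bidirectional coupling in general, the criterion takes a simple form.

\begin{corollary}\label{undirected}
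In a connected network in which every link is reciprocated, genuine remote synchronization of non-adjacent $a$ and $b$ is impossible if and only if all simple paths from $a$ to $b$ have the same first link and the same last link.
\end{corollary}

\begin{proof}
For $v\in G'$, the set $\An(v)$ is the connected component of $v$ in $G'$. A node is a gate of $b$ exactly when it is the only neighbor of $b$ in its component. The set $C$ is the union of the components adjacent to both $a$ and $b$, and it is non-empty.

If $C$ has two or more components, (R3) holds. If it has one, then (R1) holds exactly when that component contains at least two neighbors of $b$, and (R2) holds exactly when it contains at least two neighbors of $a$. If it contains one neighbor of each, it is a region, so (R3) fails as well. The latter situation is precisely the stated condition on paths.
\end{proof}

Thus genuine remoteness is impossible in every bidirectional tree. It is possible, with zero lag, between any two non-adjacent nodes of a bidirectional ring.

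\section{DISCUSSION}
\subsection{Phenomenon}
The conclusion that Minati \emph{et al.}\cite{minati2018} reached for one circuit holds for every unidirectional ring, in the stronger form of convex decay. Their ring is also exceptional, since no other strongly connected topology guarantees monotonic transfer entropy. Outside the cases identified in Theorem~\ref{decay}, a dip in transfer entropy need not be an artifact of the measure.

Whether remoteness can be genuine is decided by the gates. It does not depend on whether the network is symmetric, and the obstruction applies equally to identical and mismatched units. For example, if two leaves of a bidirectional star produce the same discrete trajectory, Eq.~(\ref{bound}) forces the hub to share at least half of its entropy, however incoherent the hub may look.

Demodulation underlies both kinds of remoteness. When the carrier and the modulated signal pass through the same gate, that node holds the information needed to undo the modulation, and only a restricted measure can miss it. When a random carrier bypasses the relay, the relay's signal can be exactly independent of the activity it conveys.

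\subsection{Generality}
The results hold for arbitrary non-linearities, memories, delays and mismatches, and require neither stationarity nor weak coupling. Their scope has four limits.

First, time is discrete and the sources of randomness are independent. A common drive must be represented as an additional node. For noiseless real-valued signals, the information measures may be infinite, so the inequalities are most informative when transmitted signals have noise or finite precision.

Second, the measures refer to whole transmitted signals and complete histories. Estimates based on envelopes or short embeddings need not obey the same laws, as Subsection~\ref{interp} shows for envelopes. In particular, the theorems do not predict the position of the amplitude dip in the original circuit.

Third, independence in Theorem~\ref{main} is required of each relay individually. Several relays taken together may reveal the synchronized signal, as $\theta_k$ and $\theta_c$ do in the bypass example.

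Fourth, the positive statements assert that suitable dynamics exist. They do not assert that a prescribed oscillator model will produce them. Whether genuine remoteness arises spontaneously in such models remains open, and Theorem~\ref{main} specifies the networks in which it can be sought.

\end{document}
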